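\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{obs}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{theo}[defin]{Theorem}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\dias}{dias}
\DeclareMathOperator{\bary}{bar}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\par\noindent}

\title{Thin actions of arbitrary discrete groups on CAT(0)-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

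\begin{document}

\begin{abstract}
We prove that a packed, geodesically complete CAT$(0)$-space with a thin action of a discrete group is covered by the minimal sets of the short elements of the group. No assumption on the quotient is needed. We also identify the optimal bound for the translation lengths of these elements in terms of the diastole: it is the one which holds for crystallographic groups. For torsion-free groups the packing condition can be replaced by finite dimension, and a decomposition exists as soon as the diastole is smaller than a Margulis number of the action.
\end{abstract}

\maketitle

\section{Introduction}

By the lemma of Margulis and Heintze, a closed $n$-manifold with curvature $-1\le K<0$ cannot be thin everywhere: at some point its injectivity radius exceeds a positive constant depending only on $n$ (see \cite{BGS}). For a discrete group $\Gamma$ of isometries of a metric space $X$, with $\Gamma^*=\Gamma\setminus\{\mathrm{id}\}$, the relevant quantities are the \emph{systole} at a point and the \emph{diastole},
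$$\sys(\Gamma,x)=\inf_{g\in\Gamma^*}d(x,gx),\qquad \dias(\Gamma,X)=\sup_{x\in X}\sys(\Gamma,x).$$
In nonpositive curvature the diastole can be arbitrarily small, as flat tori and graph manifolds show. Buyalo \cite{Buy} in low dimensions, and Cao, Cheeger and Rong \cite{CCR} in general, proved that for closed manifolds with $-1\le K\le0$ this only happens in the presence of local Euclidean factors.

Cavallucci and Sambusetti \cite{CS-thin} extended this picture to complete, geodesically complete CAT$(0)$-spaces which are \emph{$(P_0,r_0)$-packed}, meaning that no closed ball of radius $3r_0$ contains more than $P_0$ points at mutual distance greater than $2r_0$. Call $\eps>0$ a \emph{Margulis number} for $\Gamma$ if, for every $x$, the elements moving $x$ by at most $\eps$ generate a virtually nilpotent group. By the work of Breuillard, Green and Tao \cite{BGT}, all discrete groups of all such spaces have a common Margulis number $\eps_0=\eps_0(P_0,r_0)$. Let $\ell(g)$ and $\Min(g)$ denote the translation length and the minimal set of $g$, and put
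$$\Min_\lambda(\Gamma,X)=\bigcup_{g\in\Gamma^*,\ \ell(g)\le\lambda}\Min(g).$$
Theorem 3.1 of \cite{CS-thin} says that $X=\Min_\lambda(\Gamma,X)$ if $\lambda\le\eps_0$ and $\dias(\Gamma,X)<\lambda/A_0$, provided that $\Gamma$ is \emph{almost-cocompact}, that is, cocompact on each set $\{\sys(\Gamma,\cdot)\ge\delta\}$ with $\delta>0$. The constant $A_0=A_0(P_0,r_0)$ comes from the ineffective bounds of \cite{BGT}. The later papers \cite{CS-fin,CS-conv} study quotients of bounded diameter. In this metric setting, the lower bounds for the diastole of general discrete groups which we know of assume Gromov hyperbolicity, see \cite[Corollary 1.4]{CS-hyp} and, for cocompact groups, \cite{BCGS}.

Our first theorem removes almost-cocompactness and replaces $A_0$ by the best possible dimensional constant. For a crystallographic group $G$, let $\tau(G)$ be the length of its shortest nontrivial translation, and define
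$$c_n=\sup\left\{\frac{\tau(G)}{\dias(G,\R^k)}\ :\ G\text{ a crystallographic group of }\R^k,\ 1\le k\le n\right\}.$$

\begin{theorem}[see Theorem \ref{theo-main} and Proposition \ref{prop-cn}]\label{theo-A}
For every $n\geq1$ there is a constant $C_n$ with the following property. Let $X$ be a complete, geodesically complete, $(P_0,r_0)$-packed \textup{CAT}$(0)$-space of dimension at most $n$, and let $\Gamma$ be any discrete group of isometries of $X$. If $\dias(\Gamma,X)<\eps_0/C_n$, then
\begin{equation}\label{eq-main}
X=\Min_\lambda(\Gamma,X)\qquad\text{for }\lambda=c_n\dias(\Gamma,X).
\end{equation}
This becomes false if $c_n$ is replaced by a smaller constant, however thin the action is required to be. Moreover
$$2+\sqrt2\,(n-1)\le c_n\le 4(n^2+1)^4 .$$
\end{theorem}

One can always take $n\le P_0/2$, so the dimension bound is not an additional hypothesis. Geodesic completeness is necessary, as a finite group of rotations of a small disc shows.

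For torsion-free groups we can say more. No packing condition is needed, and the decomposition exists all the way up to the Margulis number.

\begin{theorem}[see Theorem \ref{theo-main}]\label{theo-B}
Let $X$ be a proper, geodesically complete \textup{CAT}$(0)$-space of dimension at most $n$, let $\Gamma$ be a torsion-free discrete group of isometries of $X$, and let $\eps$ be any Margulis number for $\Gamma$. If $\dias(\Gamma,X)<\eps$, then for every $x\in X$ there are $g\in\Gamma^*$ and $1\le j\le I_n$ such that
$$d(x,gx)\le\dias(\Gamma,X)\qquad\text{and}\qquad x\in\Min(g^j).$$
Here $I_n$ is the largest order of a finite subgroup of $\mathrm{GL}_n(\Z)$. If $\dias(\Gamma,X)<\eps/C_n$, then \eqref{eq-main} holds.
\end{theorem}

Like the arguments of \cite{BGS,CCR,Gel,CS-thin}, our proof moves a point along geodesics on which the displacements of the short elements increase. In \cite{CS-thin} compactness is used to minimize a function of these displacements. Without it, the point may escape to infinity while its progress slows down, because it is deflected again and again by elements which are about to become short. We rule this out by a quantitative estimate. By averaging over suitable boxes in a nilpotent group we find, at distance $t$ from the starting point, a direction of progress at rate comparable to $1/t$ at least, which other displacements pay for by an arbitrarily small fraction of the gain (Proposition \ref{prop-direction}). Since $\int^\infty dt/t$ diverges, this is enough (Proposition \ref{prop-straight}). Barycenters of orbit segments were used to approach the translation length by Bochi and Navas \cite{BN}, and Helly's theorem, which makes our estimate independent of the number of short elements, was applied to group actions by Farb \cite{Far}. The sharp constant comes from a second argument, which reduces the problem to a single flat.

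Section \ref{sec-splitting} contains two consequences. Following \cite{CS-thin}, we call $\Gamma$ \emph{slim} if the fixed point set of each nontrivial element has empty interior.

\begin{corollary}\label{cor-local}
Assume either the hypotheses of Theorem \ref{theo-A} with $\Gamma$ slim, or those of Theorem \ref{theo-B} with $\dias(\Gamma,X)<\eps$. Then the points of $X$ having a neighbourhood which splits off an interval isometrically form an open dense set.

In particular, let $M$ be a complete Riemannian manifold with $K\le0$ whose Ricci tensor is negative definite at one point. Then $\sup_{x\in M}\mathrm{inj}(x)\ge\eps/2$ for every Margulis number $\eps$ of $\pi_1(M)$, whether or not $M$ has finite volume.
\end{corollary}

\begin{corollary}\label{cor-Z2}
In the setting of Theorem \ref{theo-A} (with $\eps=\eps_0$) or of Theorem \ref{theo-B}, suppose that $\Gamma$ is slim and $\dias(\Gamma,X)<\eps/C_n$. Then $\Gamma$ contains $\Z^2$, or $X$ splits isometrically as $Y\times\R$.
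\end{corollary}

Corollary \ref{cor-Z2} is proved in \cite{CS-thin} for almost-cocompact groups of packed spaces.

\begin{obs}
For groups with torsion acting on packed spaces, we reach the threshold $\eps_0$ itself if thinness is measured by the elements of infinite order, see Theorem \ref{theo-main}(ii). We do not know whether $\dias(\Gamma,X)<\eps_0$ alone forces $X$ to be a union of minimal sets, nor whether packing can be dropped in the presence of torsion. We have not computed the exact value of $c_n$.
\end{obs}

\section{Preliminaries}

Throughout, $X$ is a proper, geodesically complete CAT$(0)$-space of topological dimension at most $n$, with $n\ge1$, and $\Gamma$ is a discrete group of isometries of $X$. We write $I=I_n$; this number is finite by Minkowski's theorem.

\subsection{Convexity and barycenters}
Let $p\neq z$, and let $z'$ lie on a geodesic prolongation of $[p,z]$ beyond $z$, with $d(z,z')=s\,d(p,z)$. Every convex function $f$ satisfies
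\begin{equation}\label{eq-extend}
f(z')\ge f(z)+s\,\big(f(z)-f(p)\big).
\end{equation}
A finite family of points $x_i$ of a complete CAT$(0)$-space, with weights $\mu_i\ge0$ of sum $1$, has a barycenter $\bary(x_i)$, the unique minimum point of $\sum\mu_i d(x_i,\cdot)^2$. The weights are equal unless otherwise stated. Barycenters commute with isometries, and by \cite[Theorem 6.3]{Stu}
\begin{equation}\label{eq-bar}
d\big(\bary(x_i),\bary(y_i)\big)\le\sum\mu_i\,d(x_i,y_i).
\end{equation}
We will also use \emph{Helly's theorem}: finitely many open convex subsets of $X$ have a common point if any $n+1$ of them do (\cite[Proposition 5.3]{Kle}, see \cite[\S2.1]{CL}).

\subsection{Isometries and flats}
The displacement function $d_g(x)=d(x,gx)$ of an isometry is convex and $2$-Lipschitz. Its infimum is $\ell(g)$, and $\Min(g)$ is the set, possibly empty, where the infimum is attained. The projection onto a closed, convex, $g$-invariant set does not increase $d_g$. We set
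$$\Sigma_r(x)=\{g\in\Gamma: d_g(x)<r\},\qquad \overline\Sigma_r(x)=\{g\in\Gamma: d_g(x)\le r\},$$
and denote by $\Gamma_r(x)$ and $\overline\Gamma_r(x)$ the groups they generate. Discreteness means that these sets are finite. It implies that $\overline\Sigma_r(x')\subseteq\overline\Sigma_r(x)$ for all $x'$ close enough to $x$.

If $S$ is a symmetric generating set of a group and contains the identity, $S^l$ denotes the set of products of $l$ elements of $S$. A subgroup of index at most $I$ has coset representatives in $S^{I-1}$, and is generated by its elements lying in $S^{2I}$ \cite[Lemma 3.4]{SW}.

A \emph{flat} is a convex subset isometric to some $\R^k$, $k\geq0$. Two flats are \emph{parallel} if their Hausdorff distance is finite. The flats parallel to a flat $W$ fill a closed convex set, which splits as $W\times Y$ with these flats as the slices $W\times\{y\}$ \cite[\S2.3.3]{KL}. An isometry sending $W$ to a parallel flat permutes the slices, so it acts on $W\times Y$ as a product of isometries.

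\begin{lemma}\label{lemma-flat}
Let $L<\Gamma$ be finitely generated and let $z$ be a point with trivial stabilizer. Suppose that $z\in\Min(g)$ for all $g$ in a generating set $S$ of $L$ which is invariant under conjugation by $L$. Then $L$ is free abelian and acts as a lattice of translations on a flat through $z$.
\end{lemma}

\begin{proof}
The set $Z=\bigcap_{g\in S}\Min(g)$ is closed, convex and $L$-invariant, and $L$ acts faithfully on it. The elements of $S$ have constant displacement on $Z$. The isometries of $Z$ with this property form an abelian group \cite[Theorem II.6.15]{BH}. Hence $L$ is abelian, $Z\subseteq\Min(g)$ for all $g\in L$, and the nontrivial elements of $L$ are hyperbolic. The Flat Torus Theorem \cite[Theorem II.7.1]{BH} concludes the proof.
\end{proof}

\subsection{Margulis numbers}
The existence of $\eps_0(P_0,r_0)$ follows from \cite[Corollary 11.17]{BGT}, see \cite[\S2.3]{CS-thin}. For us, $\eps_0$ is \emph{any} number which is a Margulis number for all discrete groups of all complete, geodesically complete, $(P_0,r_0)$-packed CAT$(0)$-spaces. By \cite{CS-pack} these spaces are proper, have dimension at most $P_0/2$, are uniformly packed at every scale, and form a class closed under ultralimits. An upper bound on the dimension also passes to ultralimits \cite[\S2.1]{CL}.

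Let $\Delta=\gamma_1(\Delta)\supseteq\gamma_2(\Delta)\supseteq\cdots$ be the lower central series of a group $\Delta$. The following definition contains all that our proof needs.

\begin{defin}
A number $\eps>0$ is \emph{admissible} for $\Gamma$ if for every $\sigma>0$ there is $D>0$ with the following property. Whenever $\sys(\Gamma,z)\ge\sigma$, the group $\overline\Gamma_\eps(z)$ has a normal subgroup $\Delta$ of index at most $I$ such that $\gamma_{n+1}(\Delta)$ fixes a point at distance at most $D$ from $z$.
\end{defin}

\begin{lemma}\label{lemma-structure}
A finitely generated, virtually nilpotent, discrete group $H$ of isometries of $X$ has a normal subgroup $\Delta$ of index at most $I$ such that $\gamma_{n+1}(\Delta)$ is finite.
\end{lemma}

\begin{proof}
Let $N$ be a torsion-free, nilpotent, normal subgroup of finite index. It acts freely, so $N\backslash X$ is a locally contractible aspherical space of dimension at most $n$. The Hirsch length of $N$ equals its cohomological dimension, and is therefore at most $n$. Let $N_j$ consist of the elements of $N$ having a positive power in $\gamma_j(N)$. The groups $N_j$ form a characteristic central series with free abelian quotients, and $N_{n+1}$ is trivial.

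Let $\Delta$ be the kernel of the action of $H$ by conjugation on $N_1/N_2\cong\Z^k$, where $k\le n$. It contains $N$, so $H/\Delta$ is a finite subgroup of $\mathrm{GL}_k(\Z)$. Iterated commutators give equivariant surjections $(N_1/N_2)^{\otimes j}\otimes\mathbb Q\to(N_j/N_{j+1})\otimes\mathbb Q$, so $\Delta$ acts trivially on every $N_j/N_{j+1}$. Thus the $n$-th term of the upper central series of $\Delta$ contains $N$ and has finite index. By Baer's theorem \cite[14.5.1]{Rob}, this implies that $\gamma_{n+1}(\Delta)$ is finite.
\end{proof}

\begin{prop}\label{prop-admissible}
If $\Gamma$ is torsion-free, every Margulis number for $\Gamma$ is admissible. If $X$ is $(P_0,r_0)$-packed, then $\eps_0$ is admissible for every discrete group $\Gamma$.
\end{prop}

\begin{proof}
The first assertion follows from Lemma \ref{lemma-structure}, since $\gamma_{n+1}(\Delta)$ is then trivial.

Suppose that the second fails for some $\sigma$. For each $i\in\mathbb N$ choose $z_i$ with $\sys(\Gamma,z_i)\ge\sigma$ such that $H_i=\overline\Gamma_{\eps_0}(z_i)$ has no subgroup as required for $D=i$. By packing, the sets $\overline\Sigma_{\eps_0}(z_i)$ have bounded cardinality. List their elements as $s_{1,i},\dots,s_{r,i}$, allowing repetitions. These sequences define isometries $s_1,\dots,s_r$ of an ultralimit $(X_\omega,z_\omega)$ of the spaces $(X,z_i)$. Let $H$ be the group they generate.

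A word in $r$ letters either is trivial in $H_i$ for $\omega$-almost every $i$, hence trivial in $H$, or moves $z_\omega$ by at least $\sigma$. As $X_\omega$ is proper, $H$ is discrete. Moreover each relation of $H$ holds in $\omega$-almost every $H_i$. The generators of $H$ move $z_\omega$ by at most $\eps_0$, so $H$ is virtually nilpotent, hence finitely presented. Therefore $s_j\mapsto s_{j,i}$ defines a surjective homomorphism $H\to H_i$ for $\omega$-almost every $i$.

Take $\Delta<H$ as in Lemma \ref{lemma-structure}, applied to $X_\omega$. Its image $\Delta_i$ is normal of index at most $I$ in $H_i$. The group $\gamma_{n+1}(\Delta_i)$ is the image of the finite group $\gamma_{n+1}(\Delta)$, so its elements are words of length at most some $l$ independent of $i$. It fixes the barycenter of its orbit of $z_i$, which is within $l\eps_0$ of $z_i$. For large $i$ this is a contradiction.
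\end{proof}

\subsection{The Euclidean constant}

\begin{prop}\label{prop-cn}
We have $2+\sqrt2(n-1)\le c_n\le4(n^2+1)^4$. For every $c<c_n$ there are crystallographic groups $G$ of some $\R^k$, $k\le n$, with arbitrarily small diastole $\delta$ and $\Min_{c\delta}(G,\R^k)\ne\R^k$.
\end{prop}

\begin{proof}
If $c<c_n$, take $G$ with $\tau(G)>c\,\dias(G,\R^k)$ and rescale it at will. Then $\Min_{c\delta}(G,\R^k)$ is a countable union of proper affine subspaces.

For the lower bound, let $G$ be generated by $\Z^n$ and the signed permutations of the coordinates, so that $\tau(G)=1$. Every orbit has a point with $0\le x_1\le\dots\le x_n\le\frac12$. There are reflections in $G$ moving this point by $2x_1$, by $\sqrt2(x_{i+1}-x_i)$ and by $1-2x_n$. If all these numbers are at least $s$, then $(2+\sqrt2(n-1))s\le1$.

For the upper bound, let $G$ act on $\R^k$ with translation lattice $L$ and $\tau(G)=1$. Let $\mathcal A_j$ be the set of linear parts $A$ of elements of $G$ such that $A-1$ has rank $j\geq1$. We count them by the polynomial method for sets with few distances (see \cite{Koo}, and \cite{RS} for integral lattices). For distinct $A,B\in\mathcal A_j$, the orthogonal map $AB^{-1}$ preserves $L$ and has at most $2j$ eigenvalues different from $1$. Hence $k-\tr(AB^{-1})\in\{1,\dots,4j\}$. The polynomial $Z\mapsto\prod_{i=1}^{4j}(k-i-\tr(ZB^{-1}))$ therefore vanishes at all points of $\mathcal A_j$ except $B$. These polynomials in $k^2$ variables are linearly independent, so $\#\mathcal A_j\le(n^2+1)^{4j}$.

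Fix $s<\frac12$ and an element $x\mapsto Ax+b$ of $G$ with $A\in\mathcal A_j$. Some element with linear part $A$ moves $x$ by at most $s$ if and only if $(A-1)x$ is within $s$ of $-b$ in the torus $\R^k/L$. For $x$ uniformly distributed in the torus, $(A-1)x$ is uniformly distributed in a $j$-dimensional subtorus. This subtorus lifts to a union of $j$-planes, and each of them meets $\overline B(-b,s)$ in at most $(2s)^j$ times the volume in which it meets $B(-b,\frac12)$. The latter ball embeds in the torus, so the event has probability at most $(2s)^j$. For $s^{-1}=4(n^2+1)^4$ the sum of these probabilities over all $A\neq1$ is at most $\sum_{j=1}^k2^{-j}<1$. Hence $\dias(G,\R^k)\ge s$.
\end{proof}

\section{Thin actions by arbitrary discrete groups}

As in \cite{CS-hyp}, the \emph{free diastole} $\dias^\diamond(\Gamma,X)$ is defined like the diastole, using only the elements of infinite order. In view of Propositions \ref{prop-admissible} and \ref{prop-cn}, Theorems \ref{theo-A} and \ref{theo-B} follow from the next statement.

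\begin{theo}\label{theo-main}
There is $C_n\geq c_n$, depending only on $n$, such that the following holds whenever $\eps$ is admissible for $\Gamma$.
\begin{itemize}
\item[(i)] If $\delta=\dias(\Gamma,X)<\eps/C_n$, then $X=\Min_{c_n\delta}(\Gamma,X)$.
\item[(ii)] If $\delta=\dias^\diamond(\Gamma,X)<\eps$, then for every $x$ with trivial stabilizer there are $g\in\Gamma$ of infinite order and $1\le j\le I$ with $d_g(x)\le\delta$ and $x\in\Min(g^j)$. In particular $X=\Min_{I\delta}(\Gamma,X)$.
\end{itemize}
\end{theo}

The proof requires four preparatory results. The first provides finite subsets of a nilpotent group which almost commute with the generators. What matters is that their diameter is linear in the parameter $m$.

\begin{lemma}\label{lemma-box}
Let $N$ be the free nilpotent group of step $n$ on $e_1,\dots,e_r$, with word length $|\cdot|$. For every $\theta>0$ there is $C=C(n,r,\theta)$ such that for every integer $m\ge1$ there is a nonempty finite set $A\subset N$ with the following properties:
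\begin{itemize}
\item[(a)] $|a|\le Cm$ for all $a\in A$;
\item[(b)] $A$ is a disjoint union of sets of the form $\{b,be_1,\dots,be_1^{m-1}\}$;
\item[(c)] for each $k\in\{e_1,\dots,e_r\}$ there is a permutation $\pi$ of $A$ such that the average of $|(ka)^{-1}\pi(a)k|$ over $a\in A$ is at most $\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
Extend the generators to a sequence of basic commutators $e_1,\dots,e_q$, of weights $w_1\le\dots\le w_q$. Every $a\in N$ is uniquely of the form $e_q^{a_q}\cdots e_1^{a_1}$ with $a_j\in\Z$. We give the $j$-th coordinate the weight $w_j$, and use two classical facts (see \cite{Hal,Bas}):
$$(ab)_j=a_j+b_j+f_j(a,b),\qquad |e_j^t|\le K|t|^{1/w_j}.$$
Here $f_j$ is a polynomial in the coordinates of index less than $j$, and each of its monomials involves both $a$ and $b$ and has weighted degree at most $w_j$. The constant $K$ depends only on $n$ and $r$, and we take it large enough for the estimates below.

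Let $M\ge2Kq$ be an integer. Put
$$R_j=M^{j-1}m,\qquad l_j=R_j^{w_j},\qquad A=\{a\in N: 0\le a_j<l_j\text{ for all }j\}.$$
Then (b) holds, and (a) holds with $C=KqM^q$.

To prove (c), we conjugate $a\in A$ by $k$ and bring it back into $A$, one coordinate at a time. Define
$$a^{(0)}=kak^{-1},\qquad a^{(j)}=a^{(j-1)}e_j^{t_jl_j},\qquad \pi(a)=a^{(q)},$$
where $t_j\in\Z$ is chosen so that $0\le a^{(j)}_j<l_j$. Right multiplication by a power of $e_j$ does not change the coordinates of index less than $j$, so $\pi(a)\in A$. Write $a^{(j-1)}_j=a_j+s_j$. By induction on $j$, the shift $s_j$ depends only on $a_1,\dots,a_{j-1}$. Since $\pi(a)_j\equiv a_j+s_j \pmod{l_j}$, the map $\pi$ is a permutation of $A$.

We claim that $|t_j|\le1$ and $|a^{(i)}_j|\le2l_j$ for all $i,j$. If $w_j=1$ then $f_j=0$, so $a^{(i)}_j=a_j$ and $t_j=0$. Let $w_j\ge2$ and assume the claim for all smaller values of $j$. From $a^{(0)}k=ka$ we get
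$$|a^{(0)}_j-a_j|=|f_j(k,a)-f_j(a^{(0)},k)|\le KR_{j-1}^{w_j-1},$$
because each monomial contains a coordinate of $k$. For $1\le i<j$, each monomial of $f_j(a^{(i-1)},e_i^{t_il_i})$ contains the factor $t_il_i$, so
$$|a^{(i)}_j-a^{(i-1)}_j|\le K|t_i|R_i^{w_i}R_{j-1}^{w_j-w_i}\le K|t_i|R_i\,R_{j-1}^{w_j-1}.$$
Summing, we obtain for $0\le i<j$
\begin{equation}\label{eq-shift}
|a^{(i)}_j-a_j|\le KR_{j-1}^{w_j-1}\Big(1+\sum_{h<j}|t_h|R_h\Big)\le KqR_{j-1}^{w_j}\le l_j ,
\end{equation}
which proves the claim.

Let $\Theta$ be the average of $\sum_j|t_j|R_j$ over $A$. When $a_1,\dots,a_{j-1}$ are fixed, $t_j\ne0$ for exactly $|s_j|$ of the $l_j$ values of $a_j$. By \eqref{eq-shift}, if $w_j\geq2$ the average of $|t_j|R_j$ is thus at most
$$K(R_{j-1}/R_j)^{w_j-1}(1+\Theta)\le K(1+\Theta)/M.$$
Hence $\Theta\le Kq(1+\Theta)/M$, and so $\Theta\le2Kq/M$. Finally $(ka)^{-1}\pi(a)k=k^{-1}uk$ with $u=e_1^{t_1l_1}\cdots e_q^{t_ql_q}$, and $|k^{-1}uk|\le3|u|\le3K\sum_j|t_j|R_j$. So (c) holds once $M\ge6K^2q/\theta$, a condition independent of $m$.
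\end{proof}

We use these sets to decrease one displacement function without increasing the others by much.

\begin{prop}\label{prop-direction}
For all $\theta,D,E>0$ there is $C=C(n,\theta,D,E)$ with the following property. Let $z\in X$, and let $H$ be a group generated by a finite set $Q$ of isometries moving $z$ by at most $E$. Let $\Delta$ be a normal subgroup of index at most $I$ such that $\gamma_{n+1}(\Delta)$ fixes a point within distance $D$ of $z$. Then for every $g\in Q\cap\Delta$ and every integer $m\ge1$ there is $p\in X$ with
\begin{gather*}
d(p,z)<Cm,\qquad d_h(p)<d_h(z)+\theta\quad\text{for all }h\in Q,\\
d_g(p)<d_g(z)+\theta-\frac1I\Big(d_g(z)-\frac{d_{g^m}(z)}{m}\Big).
\end{gather*}
\end{prop}

\begin{proof}
Each inequality defines an open convex set of points $p$. By Helly's theorem it suffices to satisfy them when $h$ ranges over an arbitrary subset $Q'\subseteq Q$ with $g\in Q'$ and $\#Q'\le n+2$.

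The fixed point set $Y$ of $\gamma_{n+1}(\Delta)$ is closed, convex and $H$-invariant. Let $y$ be the projection of $z$ to $Y$. Then $d(y,z)\le D$ and $d_h(y)\le d_h(z)$ for all $h\in H$. Choose representatives $t_1=\mathrm{id},t_2,\dots,t_J$ of the cosets of $\Delta$ with $d_{t_i}(y)\le IE$, and put $y_i=t_i^{-1}y$. For $h\in Q'$ write
$$ht_i=t_{h(i)}k_{h,i},\qquad k_{h,i}\in\Delta,$$
where $i\mapsto h(i)$ is a permutation. Note that $g(1)=1$ and $k_{g,1}=g$. Each $k_{h,i}$ moves each of the points $y_1,\dots,y_J$ by at most $E'=(4I+1)E$.

The group $\Delta$ acts on $Y$ through a nilpotent quotient of step at most $n$. So the group $N$ of Lemma \ref{lemma-box}, with $r=(n+2)I$, acts on $Y$ in such a way that the generators act as the elements $k_{h,i}$, possibly with repetitions, and $e_1$ acts as $g$. Let $A$ and $C'$ be the set and the constant given by that lemma for $m$ and $\theta/(2E')$. Define
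$$T\colon Y\to Y,\qquad T(v)=\bary(av)_{a\in A}.$$
By \eqref{eq-bar} the map $T$ is $1$-Lipschitz. By \eqref{eq-bar} and properties (a), (b), (c) respectively,
$$d(y_i,Ty_i)\le C'E'm,\qquad d(Ty,Tgy)\le\frac{d_{g^m}(y)}m,\qquad d(kTy_i,Tky_i)\le\frac\theta2$$
for every generator $k$. For the second estimate, match $by$ with $be_1^my$ and every other point with itself. For the third, match $kay_i$ with $\pi(a)ky_i$.

Let $p$ be the barycenter of the points $p_i=t_iTy_i$. Then $d(p,z)\le D+C'E'm$, which gives the first inequality. For $h\in Q'$ we have $k_{h,i}y_i=t_{h(i)}^{-1}hy$, hence
$$d(hp_i,p_{h(i)})=d(k_{h,i}Ty_i,Ty_{h(i)})\le\frac\theta2+d(k_{h,i}y_i,y_{h(i)})=\frac\theta2+d_h(y).$$
Averaging over $i$ gives $d_h(p)\le d_h(z)+\theta/2$. For $h=g$ and $i=1$ we have the better bound $d(gp_1,p_1)\le\theta/2+d_{g^m}(y)/m$. Therefore
$$d_g(p)\le\frac\theta2+d_g(z)-\frac1J\Big(d_g(z)-\frac{d_{g^m}(z)}m\Big).$$
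The term in brackets is nonnegative and $J\le I$, so the last inequality follows.
\end{proof}

\begin{defin}
A point $y$ is \emph{$\rho$-straight} if $\Gamma_\rho(y)$ has a normal subgroup $L$ of index at most $I$ such that $y\in\Min(g)$ for all $g\in L$.
\end{defin}

The subgroup $L$ may be trivial. A $\rho$-straight point is $\rho'$-straight for $0<\rho'\le\rho$. The next proposition is our substitute for compactness of the quotient.

\begin{prop}\label{prop-straight}
Let $\eps$ be admissible, let $x$ have trivial stabilizer and let $0<\alpha<\eps$. There is an $(\eps-\alpha)$-straight point $y$ such that, for all $w\in\Sigma_{\eps-\alpha}(y)^{2I}$,
\begin{itemize}
\item[(a)] $d_w(x)\le d_w(y)+\alpha$;
\item[(b)] if $y\in\Min(w)$ then $x\in\Min(w)$.
\end{itemize}
\end{prop}

\begin{proof}
The statement becomes stronger as $\alpha$ decreases. So we may assume that $2\alpha<\min\{\eps,\sys(\Gamma,x)\}$, and that $\alpha$ is smaller than every positive number of the form $d_w(x)-\ell(w)$ with $w$ in the finite set $\Sigma_\eps(x)^{2I}$. Then (a) implies $\Sigma_{\eps-\alpha}(y)\subseteq\Sigma_\eps(x)$, and hence implies (b).

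\step{Step 1: the choice of $y$.}
Call a pair $(y,b)\in X\times[0,\alpha)$ \emph{good} if
$$d_w(x)\le d_w(y)+b\qquad\text{for all }w\in\Sigma_{\eps-b}(y)^{2I}.$$
The pair $(x,0)$ is good, and every good pair satisfies $\sys(\Gamma,y)\ge\alpha$. Choose a good pair for which $S=\Sigma_{\eps-b}(y)$ has the least possible cardinality. It suffices to show that $y$ is $(\eps-b)$-straight. Suppose that it is not.

\step{Step 2: the choice of the constants.}
The finitely generated group $G=\langle S\rangle$ has finitely many normal subgroups of index at most $I$. In each of them pick an element $g$ with $d_g(y)>\ell(g)$, and let $F$ be the set of these elements. Choose $\eta>0$ and points $y_g$ such that
$$d_g(y)\ge\ell(g)+4\eta,\qquad d_g(y_g)\le\ell(g)+\eta\qquad\text{for all }g\in F.$$
Put $\phi=\sum_{g\in F}d_g$ and $c=\eta/(2I)$. Choose, in this order, an integer $l\ge2I$ with $F\subseteq S^l$, a number $U$ with $cU>l\eps\,\#F$, and $\theta>0$ with
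$$\theta U<\min\{\alpha-b,\eta\},\qquad\theta\,\#F\le c.$$
Let $D$ be given by admissibility for $\sigma=\alpha$, and let $C=C(n,\theta,D,l\eps)$ be the constant of Proposition \ref{prop-direction}.

For $z\in X$ let $m(z)$ be the least positive integer with $\eta\, m(z)\ge2\max_{g\in F}d(z,y_g)$. Since $d_{g^m}(z)\le2d(z,y_g)+m\,d_g(y_g)$, we have
\begin{equation}\label{eq-m}
\frac{d_{g^m}(z)}m\le\ell(g)+2\eta\qquad\text{for }g\in F,\ m=m(z).
\end{equation}
There is a constant $B$ such that $Cm(z)\le B(1+d(y,z))$ for all $z\in X$.

\step{Step 3: a compact set of competitors.}
Let $Z$ be the set of pairs $(z,u)\in X\times[0,U]$ such that
\begin{itemize}
\item[(Z1)] $1+d(y,z)\le e^{Bu}$;
\item[(Z2)] $d_w(z)\ge d_w(y)-\theta u$ for all $w\in S^l$;
\item[(Z3)] $d_h(z)\ge\eps-b-\theta u$ for all $h\in\Gamma\setminus S$;
\item[(Z4)] $\phi(z)\ge cu$.
\end{itemize}
This set is compact and contains $(y,0)$. Take $(z,u)\in Z$ with $u$ maximal. By (Z3) we have $\Sigma_{\eps-b-\theta u}(z)\subseteq S$, and then (Z2) shows that $(z,b+\theta u)$ is good. By the minimality of $\#S$ the inclusion is an equality. In particular
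$$S\subseteq\Sigma_\eps(z),\qquad\sys(\Gamma,z)\ge\alpha.$$
It follows that $\phi(z)\le l\eps\,\#F$, so $u<U$ by (Z4).

\step{Step 4: $u$ is not maximal.}
The group $H=\overline\Gamma_\eps(z)$ contains $G$. Let $\Delta<H$ be given by admissibility. Then $G\cap\Delta$ is normal of index at most $I$ in $G$, so it contains some $g\in F$. By (Z2) we have $d_g(z)\ge\ell(g)+3\eta$. With \eqref{eq-m} this gives $d_g(z)-d_{g^m}(z)/m\ge\eta$ for $m=m(z)$. Apply Proposition \ref{prop-direction} to $Q=\overline\Sigma_\eps(z)\cup S^l$. We obtain a point $p$ such that
\begin{gather*}
d(p,z)\le B(1+d(y,z)),\qquad d_h(p)\le d_h(z)+\theta\quad\text{for }h\in Q,\\
\phi(p)\le\phi(z)+\theta\,\#F-\eta/I\le\phi(z)-c.
\end{gather*}
In particular $p\ne z$. Prolong $[p,z]$ beyond $z$ to a point $z'$ with $d(z,z')=s\,d(p,z)$, where $0<s<U-u$. We check that $(z',u+s)\in Z$ if $s$ is small. Condition (Z1) holds because
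$$1+d(y,z')\le(1+Bs)(1+d(y,z))\le e^{B(u+s)}.$$
By \eqref{eq-extend} we have $\phi(z')\ge\phi(z)+cs$, and $d_h(z')\ge d_h(z)-\theta s$ for $h\in Q$. This gives (Z2) and (Z4), and also (Z3) for $h\in Q$. For small $s$ we have $\overline\Sigma_\eps(z')\subseteq\overline\Sigma_\eps(z)\subseteq Q$, which gives (Z3) for the remaining $h$. This contradicts the maximality of $u$.
\end{proof}

The last lemma deals with finite orbits. Put $\kappa=(5I)^{-I}$.

\begin{lemma}\label{lemma-finite}
Let a group $G$ act by isometries on a complete \textup{CAT}$(0)$-space $Y$. Let $y\in Y$ be a point whose stabilizer $G'$ is a proper subgroup of index at most $I$. Then there is a point $p\ne y$, fixed by $G'$, such that
$$d_g(p)\le d_g(y)-\kappa\,d(p,y)\qquad\text{for all }g\in G\setminus G'.$$
\end{lemma}

\begin{proof}
Start with $G_0=G$. Given $G_i\supsetneq G'$, let $o_i$ be the barycenter of the orbit $G_iy$, and let $r_i=d(y,o_i)>0$. Let $G_{i+1}\supseteq G'$ be generated by the $g\in G_i$ with $d_g(y)<r_i/I$. Every point of $G_{i+1}y$ is the image of $y$ under a product of fewer than $I$ generators, so its distance from $y$ is less than $r_i$. By \eqref{eq-bar}, some point of $G_iy$ is at distance at least $r_i$ from $y$. Thus $G_{i+1}\ne G_i$, and the chain ends with $G_J=G'$ for some $J\le I$.

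Let $s=\min_{i<J} r_i$, and let $p_i\in[y,o_i]$ be at distance $s$ from $y$. These points are fixed by $G'$. An element $g\in G_i\setminus G_{i+1}$ fixes $o_j$ for $j\le i$ and satisfies $d_g(y)\ge r_i/I$. Since $d_g$ is convex and $2$-Lipschitz, $d_g(p_j)-d_g(y)$ is at most $0$ for $j<i$, at most $-s/I$ for $j=i$, and at most $2s$ for $j>i$.

Let $p$ be the barycenter of $p_0,\dots,p_{J-1}$ with weights $\mu_j$ proportional to $(5I)^{-j}$. It is fixed by $G'$ and $d(p,y)\le s$. We have $\sum_{j>i}\mu_j\le\mu_i/(4I)$ and $\mu_i\ge2I\kappa$. By \eqref{eq-bar},
$$d_g(p)-d_g(y)\le-\frac{s\mu_i}I+\frac{s\mu_i}{2I}\le-\kappa s.$$
This proves the inequality, and shows that $p\neq y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-main}(ii)]
Choose $0<\alpha<\eps-\delta$ so small that $\overline\Sigma_{\delta+\alpha}(x)=\overline\Sigma_\delta(x)$, and let $y$ be given by Proposition \ref{prop-straight}. There is $g$ of infinite order with $d_g(y)\le\delta<\eps-\alpha$. As $y$ is $(\eps-\alpha)$-straight, $y\in\Min(g^j)$ for some $1\le j\le I$. By (b) we have $x\in\Min(g^j)$, and by (a) we have $d_g(x)\le\delta$. Points with nontrivial stabilizer belong to $\Min_0(\Gamma,X)$.
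\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-main}(i)]
Define constants depending only on $n$ by
$$R=c_n+\kappa^{-1},\qquad M=2I(2n+4),\qquad\beta=M^{n+1}R,\qquad C_n=(n+2)\beta,$$
and put $\rho_k=(k+1)\beta$. Suppose that $\Omega=X\setminus\Min_{c_n\delta}(\Gamma,X)$ is not empty. Its points have trivial stabilizer, so $\delta>0$. We rescale the metric so that $\delta=1$ and $\eps>C_n$. We will reach a contradiction by finding a point with systole greater than $1$.

\step{Step 1: a straight point of least rank.}
We always apply Proposition \ref{prop-straight} with $\alpha=\beta/2$, so that $\eps-\alpha>\rho_n>c_n$. Starting from a point of $\Omega$, it yields a $\rho_n$-straight point, which is again in $\Omega$ by (b).

If $y\in\Omega$ is $\rho$-straight, Lemma \ref{lemma-flat} shows that the corresponding subgroup $L$ is a lattice of translations of a flat through $y$. So $\Gamma_\rho(y)$ is virtually abelian of rank at most $n$. Let $k\in\{0,\dots,n\}$ be the least integer for which there is a $\rho_k$-straight point $y\in\Omega$ such that $G=\Gamma_{\rho_k}(y)$ has rank at most $k$. Fix such a point $y$, the subgroup $L\lhd G$, and the flat $V\ni y$.

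\step{Step 2: every $z\in\Omega$ with $d(y,z)\le\beta/4$ lies on a flat parallel to $V$.}
This is clear if $V$ is a point, so let $k\ge1$. Proposition \ref{prop-straight}, applied to $z$, gives a $\rho_{k-1}$-straight point $y'\in\Omega$. By (a),
$$\Sigma_{\rho_{k-1}}(y')\subseteq\Sigma_{\rho_{k-1}+\beta/2}(z)\subseteq\Sigma_{\rho_k}(y).$$
Thus $G'=\Gamma_{\rho_{k-1}}(y')$ is a subgroup of $G$. By the minimality of $k$ it has rank at least $k$, so it has finite index in $G$. Let $L'\lhd G'$ be the abelian subgroup given by the straightness of $y'$. It is generated by elements of $\Sigma_{\rho_{k-1}}(y')^{2I}$, and by (b) their minimal sets contain $z$. By Lemma \ref{lemma-flat}, $L'$ acts cocompactly on a flat through $z$. The group $L\cap L'$ acts cocompactly on this flat and on $V$, so the two are parallel.

\step{Step 3: a gap among the scales of $L$.}
For $t>0$ let $V_t\subseteq V$ be the affine subspace through $y$ spanned by the translations of $L$ of length at most $t$. Since $\dim V\le n$, there is $r\in\{R,MR,\dots,M^nR\}$ with $V_r=V_{Mr}$. Put
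$$W=V_r,\qquad G_1=\Gamma_{(2n+4)r}(y),\qquad L_1=L\cap G_1.$$
We have $(2n+4)r\le\beta/2$. So $G_1<G$, and $L_1$ is normal of index at most $I$ in $G_1$. The group $L_1$ is generated by translations of length at most $2I(2n+4)r=Mr$, hence it preserves $W$. It also contains all translations of $L$ of length at most $r$. Therefore it is a lattice of $W$, and every point of $W$ is within $nr$ of the orbit $L_1y$.

As $G_1$ normalizes $L_1$, it sends $W$ to parallel flats. So it acts by product isometries on their union $W\times Y$. Let $o\in Y$ be the point with $W=W\times\{o\}$, and let $G_2$ be its stabilizer in $G_1$. Since $G_2\supseteq L_1$, it has index at most $I$ in $G_1$.

\step{Step 4: a point which is thick for $G_2$.}
We claim that there is $v\in W$ with $d(y,v)\le nr$ such that every nontrivial $g\in G_2$ satisfies
\begin{equation}\label{eq-v}
d_g(v)>1,\qquad\text{and either }\ d_g(v)>\ell(g)\ \text{ or }\ \ell(g)>c_n.
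\end{equation}
The group $G_2$ acts faithfully on $W$, because $y$ has trivial stabilizer. If $W$ is a point, then $G_2$ is trivial and we take $v=y$. Otherwise $G_2$ is a crystallographic group of $W$. An element acting on $W$ as a nontrivial translation has $y\in\Omega$ in its minimal set, so its length exceeds $c_n$. By the definition of $c_n$, the open set of points $v\in W$ with $\sys(G_2,v)>1$ is not empty. The minimal set of an element which does not act as a translation meets $W$ in a proper affine subspace. Choose $v$ in the open set and outside these countably many subspaces. Both conditions are $L_1$-invariant, so we can arrange that $d(y,v)\le nr$.

\step{Step 5: a point which is thick for $\Gamma$.}
If $G_2=G_1$, put $z=v$. Otherwise, apply Lemma \ref{lemma-finite} to the action of $G_1$ on $Y$ and the point $o$. We obtain $o'\in Y$, and we set $p=(v,o')$. Prolong the segment from $p$ to $v=(v,o)$ by a length $R$, as a geodesic of $X$, and let $z$ be its endpoint. In both cases $d(y,z)\le(n+1)r\le\beta/4$. There are three kinds of elements $g\in\Gamma^*$.
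\begin{itemize}
\item[(1)] If $g\notin G_1$, then $d_g(z)\ge(2n+4)r-2(n+1)r=2r>c_n>1$.
\item[(2)] If $g\in G_2$, then $d_g(z)\ge d_g(v)$. Indeed, either $z=v$, or $d_g(p)=d_g(v)$ and \eqref{eq-extend} applies. So \eqref{eq-v} holds with $z$ in place of $v$.
\item[(3)] If $g\in G_1\setminus G_2$, then $d_g(p)<d_g(v)$, so $d_g(z)>d_g(v)\ge\ell(g)$.
\end{itemize}
Hence $z\in\Omega$, and it remains to show that $d_g(z)>1$ in case (3). By Step 2 the point $z$ lies on a flat parallel to $V$, and therefore belongs to $W\times Y$. By convexity the whole segment $[p,z]$ lies in this product. Its $W$-component is constant on $[p,v]$, hence constant throughout. So $z=(v,o'')$, where $o''$ lies on a prolongation of $[o',o]$ in $Y$, at distance $R$ from $o$. By \eqref{eq-extend} and Lemma \ref{lemma-finite},
$$d_g(z)\ge d(o'',go'')\ge\kappa R>1\qquad\text{for all }g\in G_1\setminus G_2.$$
By discreteness $\sys(\Gamma,z)>1=\dias(\Gamma,X)$, a contradiction.
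\end{proof}

\section{Splitting under thin, slim actions}\label{sec-splitting}

We derive the corollaries from the decomposition by the method of \cite{CCR} and \cite[Section 4]{CS-thin}. Suppose that $\Gamma$ is slim and that $X=\Min_\lambda(\Gamma,X)$. By discreteness, the closed sets $\Min(g)$ with $\ell(g)\le\lambda$ form a locally finite family, so the union of their interiors, over $g\in\Gamma^*$, is dense. The elliptic elements do not contribute to this union. Hence
\begin{equation}\label{eq-hyp}
X=\bigcup_{g\in\Lambda}\Min(g),
\end{equation}
where $\Lambda$ is the set of hyperbolic elements with $\ell(g)\le\lambda$, and the interiors of these sets have dense union.

\begin{proof}[Proof of Corollary \ref{cor-local}]
Theorem \ref{theo-main} gives \eqref{eq-hyp} for some $\lambda$. The minimal set of a hyperbolic isometry splits off a line \cite[Theorem II.6.8]{BH}, so each of its interior points has a neighbourhood which splits off an interval. In a Riemannian manifold the Ricci curvature vanishes in the direction of such an interval. These points therefore cannot be dense in the universal cover of $M$, and so $\dias(\pi_1(M),\widetilde M)\ge\eps$. The injectivity radius at a point is half the systole at any of its lifts.
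\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-Z2}]
Here \eqref{eq-hyp} holds with $\lambda=c_n\dias(\Gamma,X)<\eps$. Assume that $\Gamma$ does not contain $\Z^2$. If the minimal sets of $g,h\in\Lambda$ meet, then $\langle g,h\rangle$ is virtually nilpotent, hence virtually cyclic, and the axes of $g$ and $h$ are parallel. Since $X$ is connected and the closed cover \eqref{eq-hyp} is locally finite, any two of its members are joined by a finite chain of consecutively intersecting members. So $X$ is a union of parallel lines, and it splits as $Y\times\R$ by \cite[Theorem II.2.14]{BH}.
\end{proof}

\end{document}
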